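\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Esh}{\mathcal E_{\rm sh}}
\newcommand{\Eloc}{\mathcal E_{\rm loc}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\title{Minimax Distinct Counting under Shuffle Privacy:\\
Poisson Noise and a Cubic-Logarithmic Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how accurately the number of distinct elements held by $n$ users can
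be estimated when each user sends one message to a shuffler under
$(\eps,\delta)$-differential privacy. Chen, Ghazi, Kumar, and Manurangsi proved
a nearly linear error lower bound for some $\delta=2^{-\mathrm{polylog}(n)}$ and
asked whether it extends to $\delta=n^{-\omega(1)}$. We show that it does not,
and we locate the threshold. Let $D$ be the domain size, $K=\min(n,D)$, and
$\lambda=\eps^{-2}\log(1/\delta)$. Up to constant factors, the minimax error is
$\sqrt K\,e^{\Theta(\lambda)}$ for $\lambda$ between a constant and $\log K$,
and $K\exp\{-\Theta((\log K)^{3/2}/\sqrt\lambda)\}$ for larger $\lambda$. At
fixed $\eps$, error $o(K)$ is therefore possible if and only if
$\log(1/\delta)=o(\log^3K)$. For inverse-polynomial $\delta$ the error is
polynomially smaller than $n$. In the noninteractive local model the
corresponding threshold is $\eps_0=\log n-3\log\log n$. The protocol is
randomized response with Poisson-scale noise, decoded by a Carleman formula.
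The lower bounds rest on a finite-sample converse showing that every private
single-message channel carries noise of this intensity. The constants in the
exponents are not identified.
\end{abstract}

\section{Introduction}

Each of $n$ users holds an element of a finite domain, randomizes it, and hands
one message to a shuffler. The anonymized messages must be differentially
private, and an analyst uses them to estimate the number of distinct inputs.
A trusted curator can do this with error $O(1/\eps)$. With several messages
per user, error about $\sqrt n$ is achievable~\cite{BCJM21,CGKM21}.

One message appeared to be nearly useless. Chen, Ghazi, Kumar, and
Manurangsi~\cite[Theorem~1.4]{CGKM21} proved that for every constant $\eps$
there are $\delta=2^{-\mathrm{polylog}(n)}$ and a domain size
$D=n/\mathrm{polylog}(n)$ for which error $o(D)$ is impossible. This $\delta$
is much smaller than the customary choices, and they asked whether it can be
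relaxed to $\delta=n^{-\omega(1)}$~\cite[Section~1.4]{CGKM21}. The answer is
no. We show that the error is governed by the intensity of the Poisson noise
that privacy forces on the messages. This noise can be deconvolved exactly when
its intensity is $o(\log^3 n)$.

\subsection{Model and operational objective}

The inputs lie in $\mathcal X=\{0,\ldots,D-1\}$, and
$F(x)=|\{x_1,\ldots,x_n\}|$. Every user independently applies the same channel
$W$. Its rows $W_x$ are distributions on a countable alphabet of unrestricted
size. The analyst sees the $n$ messages in uniformly random order. Users who
send nothing are modeled by a null symbol. A protocol is
$(\eps,\delta)$-\emph{shuffle private} if the laws $T,T'$ of the shuffled
messages satisfy $T(E)\le e^\eps T'(E)+\delta$ for every event $E$ and every
two datasets that differ in one input. The channel and the estimator may depend
on a public random seed. As in~\cite[Definition~2.8]{BCJM21}, privacy may not
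rely on this seed, so it must hold for each of its values.

Let $\Esh(n,D,\eps,\delta)$ be the infimum of all $\alpha$ for which some
shuffle-private protocol has an estimator with
\begin{equation}
 \Prob\bigl(|\widehat F-F(x)|\le\alpha\bigr)\ge2/3
 \qquad\text{for every }x\in\mathcal X^n.
 \label{eq:accuracy}
\end{equation}
Define $\Eloc(n,D,\eps_0,\delta_0)$ in the same way for the noninteractive
local model. There the analyst sees the messages in order, and privacy means
$W_x(E)\le e^{\eps_0}W_{x'}(E)+\delta_0$ for all $x,x',E$. Our upper bounds
control the root mean squared error (RMSE), so they hold with any constant
success probability below one.

\subsection{Main results}

Logarithms are natural. For a noise intensity $\lambda>0$, put
\[
 K=\min(n,D),\qquad L=\log K,\qquad \psi=\frac{L^{3/2}}{\sqrt\lambda}.
\]

\begin{theorem}[Minimax error of single-message distinct counting]
\label{thm:main}
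There are absolute constants $c,C,K_0,\lambda_0>0$ with the following property.
Let $0<\eps\le1$, $0<\delta\le\eps^2/4$, and
$\lambda=\eps^{-2}\log(1/\delta)$. If $K\ge K_0$ and $\lambda\ge\lambda_0$,
then $\mathcal E=\Esh(n,D,\eps,\delta)$ satisfies
\begin{equation}
 c\max\Bigl\{\sqrt K\,e^{c\min(\lambda,L)},\;Ke^{-C\psi}\Bigr\}
 \le\mathcal E\le
 C\min\Bigl\{\sqrt K\,e^{C\lambda},\;Ke^{-c\min(\psi,L)}\Bigr\}.
 \label{eq:main}
\end{equation}
The upper bound needs no public seed when $D\le n$. The same bounds hold for
each fixed $\eps>1$ and $0<\delta\le1/4$, with constants depending on $\eps$.
\end{theorem}

Up to constant factors, \eqref{eq:main} describes three regimes.
\begin{center}
\begin{tabular}{ll}
\toprule
Noise intensity & Minimax error\\
\midrule
$\lambda_0\le\lambda\le L$ & $\sqrt K\,\exp\{\Theta(\lambda)\}$\\
$L\le\lambda\le L^3$ & $K\exp\{-\Theta(L^{3/2}/\sqrt\lambda)\}$\\
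$\lambda\ge L^3$ & $\Theta(K)$\\
\bottomrule
\end{tabular}
\end{center}

\begin{corollary}[The threshold in $\delta$]
\label{cor:threshold}
Fix $\eps>0$, assume $0<\delta\le\min(\eps,1)^2/4$, and let $K\to\infty$. Then
\[
 \Esh=o(K)\quad\Longleftrightarrow\quad\log(1/\delta)=o(\log^3K).
\]
If $D=n$ and $\delta=n^{-\kappa}$ for a fixed $\kappa>0$, there is
$c'=c'(\eps,\kappa)>0$ with $n^{1/2+c'}\le\Esh\le n^{1-c'}$ for all large $n$.
\end{corollary}

For example, take constant $\eps$ and $\delta=e^{-\log^2n}$, which is
$n^{-\omega(1)}$. For every $D=n^{\Omega(1)}$ the error is then
$Ke^{-\Theta(\sqrt{\log n})}$. This is smaller than $K/\mathrm{polylog}(n)$, so
the lower bound of~\cite{CGKM21} cannot be extended as proposed. Beyond the
threshold, we strengthen their bound from $n/\mathrm{polylog}(n)$ to
$\Omega(n)$.

\begin{theorem}[The local model]
\label{thm:local}
Let $\eps_0\ge0$ and $\lambda=ne^{-\eps_0}$. If $K\ge K_0$,
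$\lambda\ge\lambda_0$, and $0\le\delta_0\le\lambda^{-1/2}$, then
$\mathcal E=\Eloc(n,D,\eps_0,\delta_0)$ satisfies~\eqref{eq:main}. For $D=n$
and $\delta_0\le(\log n)^{-3/2}$, error $o(n)$ is possible if and only if
\[
 \eps_0-(\log n-3\log\log n)\longrightarrow+\infty.
\]
\end{theorem}

The exponent three arises as follows. Poisson noise of intensity $\lambda$
damps the generating function of a count at $e^{i\theta}$ by a factor
$e^{-\Theta(\lambda\theta^2)}$. Averaging over $K$ domain elements can undo a
polynomial amount of damping, which leaves an observable arc of length about
$\sqrt{L/\lambda}$. Whether a count is zero is read off at an interior point of
the disc. Analytic continuation carries accuracy $e^{-\Omega(L)}$ on the arc to
accuracy $e^{-\Omega(L\sqrt{L/\lambda})}$ at that point.

Three results turn this into a proof. First, Theorem~\ref{thm:estimator}
implements the continuation by a bounded estimator. Second,
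Theorem~\ref{thm:boundary} shows that the rows of every shuffle-private channel
are within $\chi^2$-divergence $O(1+n/\lambda)$, apart from mass $O(\delta)$.
Third, Proposition~\ref{prop:master} converts this constraint into a lower
bound on the error in all three regimes.

\subsection{Related work}

The shuffle model was formalized in~\cite{CSU19,EFM19}. Our starting point is
the analysis of binary counting by Shvets~\cite{Shv26}. His boundary converse
\cite[Theorem~6.2]{Shv26} compares a constant dataset with one of its neighbors
and counts the messages in a set of large likelihood ratio. Whatever the
alphabet, this count converges to a Poisson-shift experiment, and privacy
forces its intensity to be at least a value $\Lambda(\eps,\delta)$. A posterior
mean calculation turns the intensity into a risk bound, and randomized response
with crossover probability of order $1/n$ gives a comparable upper bound. The
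boundary test and the Bayes reduction go back to~\cite{GKMP20,BBGN19}. We take
from~\cite{Shv26} the principle that a single-message channel should be measured
by this forced Poisson intensity. The results there fix $(\eps,\delta)$ before
letting $n\to\infty$. We need a converse that is uniform in $(n,\eps,\delta)$
and controls all levels of the likelihood ratio together.

The closest work on our problem is~\cite{CGKM21}; theorem numbers refer to its
arXiv version. In the local model it proves error $\Omega(n)$ for constant
$\eps_0$ and $\delta_0=o(1/n)$. It also proves error $n/\mathrm{polylog}(n)$ for
some $\eps_0=\log n-O(\log\log n)$, with coefficient $7$ in the explicit version
given as its Theorem~2.1. On the other side it gives a protocol with error
$O(\sqrt n)$ at $\eps_0=\log n+O(1)$. Theorem~\ref{thm:local} closes the gap
between these privacy levels. Its shuffle lower bound uses a reduction to
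approximate local privacy \cite[Lemma~1.5]{CGKM21}, refining
\cite{CSU19,GGKPV21}. That reduction loses a factor that depends on the local
$\delta_0$, which the $\chi^2$ form of Theorem~\ref{thm:boundary} avoids. Balcer
et al.~\cite{BCJM21} prove that the error is of order $\sqrt D$ for robust
multi-message protocols with $n\ge D$. We know of no earlier single-message
protocol with error $o(n)$ for $D=n$ at inverse-polynomial $\delta$.

Several ingredients are classical. Our channel is the unary encoding
of~\cite{EPK14,WBLJ17}, and the domain reduction is linear
counting~\cite{WVT90}. The estimator uses the Carleman--Goluzin--Krylov method of
recovering an analytic function from a boundary arc; see~\cite{Aiz93}. Related
complex-analytic arguments appear in population recovery and in estimating the
unseen~\cite{PSW17,DOS20,PW19}. Moment matching for support size is due
to~\cite{VV17,WY19}. It was brought to the present problem in~\cite{CGKM21}, and
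Issartel~\cite{Iss26} applies it to locally private entropy estimation. Our
choice of nodes is modeled on \v Spalek's dual polynomial for OR~\cite{Spa08}.
The random mask in Section~\ref{sec:lower} is inspired by the inner-product and
distinct-count arguments of~\cite{MMPRTV10,MMNW11,BCJM21}.

\paragraph{Dependencies.}
The only privacy theorem used without proof is the amplification bound of
Feldman, McMillan, and Talwar, stated in Lemma~\ref{lem:amplification}. We also
use the inequalities of Hoeffding and Pinsker, and the Poisson formula for
bounded analytic functions~\cite{Dur70}.

\paragraph{Organization.}
Section~\ref{sec:tools} collects tools and Section~\ref{sec:upper} gives the
protocol. Section~\ref{sec:boundary} proves the boundary converse.
Sections~\ref{sec:priors} and~\ref{sec:lower} prove the lower bounds.
Section~\ref{sec:calibration} assembles the main results.

\section{Privacy amplification and elementary tools}
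\label{sec:tools}

The letters $c,C$ denote positive absolute constants that may change between
occurrences. For a complex measure $\mu$ on a countable set, write
$\|\mu\|_1=\sum_y|\mu(y)|$. This norm is multiplicative under tensor products.

\subsection{Amplification by shuffling}

\begin{lemma}[{\cite[Theorem~3.1]{FMT21}}]
\label{lem:amplification}
Let $W$ be $(\eps_0,0)$-locally private, with
$e^{\eps_0}\le n/(16\log(2/\delta))$. Then its $n$ shuffled outputs are
$(\eps',\delta)$-private with
\[
 \eps'\le\log\left(1+\frac{e^{\eps_0}-1}{e^{\eps_0}+1}
 \left(\frac{8\sqrt{e^{\eps_0}\log(4/\delta)}}{\sqrt n}
       +\frac{8e^{\eps_0}}n\right)\right).
\]
\end{lemma}

For $\eps\le1$ and $\delta\le1/4$ we have $\log(4/\delta)\le2\log(1/\delta)$.
Substitution shows that
\begin{equation}
 e^{\eps_0}\le\frac{n\eps^2}{512\log(1/\delta)}
 \quad\Longrightarrow\quad
 W\text{ is $(\eps,\delta)$-shuffle private.}
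 \label{eq:amplification}
\end{equation}

\subsection{Occupancy and domain reduction}

\begin{lemma}[Empty bins]
\label{lem:bins}
Throw $m$ independent balls, each landing in bin $j$ with probability $u_j/m$.
The number $Z$ of empty bins in a finite set $\mathcal B$ satisfies
\[
 \Var Z\le\frac{|\mathcal B|}4,\qquad
 \Bigl|\E Z-\sum_{j\in\mathcal B}e^{-u_j}\Bigr|\le\frac{|\mathcal B|}m.
\]
\end{lemma}
\begin{proof}
The indicators of two distinct bins being empty have nonpositive covariance,
since $1-(u+u')/m\le(1-u/m)(1-u'/m)$. This gives the variance bound. For
$0\le u\le m$,
\[
 1\ge e^u(1-u/m)^m\ge(1-u^2/m^2)^m\ge1-u^2/m.
\]
Hence $0\le e^{-u}-(1-u/m)^m\le u^2e^{-u}/m\le1/m$.
\end{proof}

\begin{lemma}[Reduction to $D=n$]
\label{lem:hash}
Let $n\ge2$. In either model, a protocol with worst-case RMSE $R$ on a domain of
size $n$ yields a public-seed protocol on any finite domain, with the same
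privacy parameters and RMSE at most $4R+2\sqrt n$.
\end{lemma}
\begin{proof}
Let the seed be a uniformly random map from $\mathcal X$ to a set of size $n$,
and run the protocol on the images of the inputs. Privacy holds for every map.
The number $F'$ of distinct images has mean $\Gamma(F)$, where
$\Gamma(y)=n(1-(1-1/n)^y)$. Its variance is at most $n/4$ by
Lemma~\ref{lem:bins}. On $[0,n]$ we have $\Gamma'\ge(1-1/n)^n\ge1/4$. Project
the estimate $\widehat F'$ onto $[0,\Gamma(n)]$ and apply $\Gamma^{-1}$. The
resulting error is at most $4|\widehat F'-\Gamma(F)|$. The triangle inequality
in $L^2$ finishes the proof.
\end{proof}

\section{Critical randomized response and a Carleman estimator}
\label{sec:upper}

In this section $D\le n$, so $K=D$. Fix $0<p\le1/4$ and put $a=np$. On input
$x$, a user sends as one message a vector in $\{0,1\}^{\mathcal X}$ with
independent coordinates. Coordinate $x$ equals one with probability $3/4$, and
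each other coordinate equals one with probability $p$. The vector has at most
$1+a$ ones in expectation. Two rows differ in only two coordinates, so
\begin{equation}
 \max_{x,x',y}\frac{W_x(y)}{W_{x'}(y)}
 \le\frac{3/4}{p}\cdot\frac{1-p}{1/4}\le\frac{3n}a.
 \label{eq:ratio}
\end{equation}

Let $\ell_j$ be the number of users holding $j$, and let $N_j$ be the number of
messages with a one in coordinate $j$. The variables $N_j$ are functions of the
shuffled output. For a fixed dataset they are independent. Define
\[
 B(z)=(1-p+pz)^n,\qquad w(z)=\frac{1+3z}{4(1-p+pz)},\qquad z_0=-\frac13.
\]

\begin{lemma}[Generating function of a noisy count]
\label{lem:pgf}
For $|z|\le1$,
\begin{equation}
 \E z^{N_j}=B(z)\,w(z)^{\ell_j}.
 \label{eq:pgf}
\end{equation}
The function $w$ is analytic near the closed unit disc, satisfies $|w|\le1$
there, and vanishes at $z_0$. Moreover,
$|B(e^{i\theta})|\ge e^{-a\theta^2}$ and $B(z_0)\ge e^{-3a}$.
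\end{lemma}
\begin{proof}
The count $N_j$ is a sum of independent $\mathrm{Bin}(\ell_j,3/4)$ and
$\mathrm{Bin}(n-\ell_j,p)$ variables, which gives~\eqref{eq:pgf}. The pole of
$w$ has modulus $(1-p)/p\ge3$. For $q\in[0,1]$,
\[
 |1-q+qe^{i\theta}|^2=1-2q(1-q)(1-\cos\theta).
\]
Compare $q=3/4$ with $q=p$ and use $p(1-p)\le3/16$. This gives $|w|\le1$ on the
circle, and hence on the disc. Finally, $1-y\ge e^{-2y}$ for $0\le y\le3/4$.
Therefore $|B(e^{i\theta})|\ge e^{-2a(1-\cos\theta)}\ge e^{-a\theta^2}$ and
$B(z_0)=(1-4p/3)^n\ge e^{-8a/3}$.
\end{proof}

\begin{theorem}[Two deconvolution estimators]
\label{thm:estimator}
Let $K\ge2$ and $\theta_0=\min\{1,\sqrt{L/(8a)}\}$. There is an estimator whose
RMSE on every dataset is at most
\[
 \min\left\{\sqrt K\,e^{3a},\;
 2K\exp\left(-\frac{L\theta_0}{16\pi}\right)\right\}.
\]
\end{theorem}
\begin{proof}
Both estimators have the form $\widehat F=\sum_{j\in\mathcal X}(1-g(N_j))$.
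Suppose that $|\E g(N_j)-\one\{\ell_j=0\}|\le b$ for every $j$. By independence,
\begin{equation}
 \mathrm{RMSE}\le Kb+\sqrt K\,\sup|g|.
 \label{eq:bias-variance}
\end{equation}
By Lemma~\ref{lem:pgf}, $w(z_0)^\ell=\one\{\ell=0\}$ for every integer
$\ell\ge0$.

\paragraph{Evaluation at the interior point.}
Take $g(N)=z_0^N/B(z_0)$. Then $b=0$ by~\eqref{eq:pgf}, and $|g|\le e^{3a}$.
This proves the first bound.

\paragraph{Continuation from an arc.}
Let $I=\{e^{i\theta}:|\theta|\le\theta_0\}$. Let $\mathfrak m$ be harmonic
measure on the unit circle seen from $z_0$. Its density with respect to
normalized arc length is at least $(1-|z_0|)/(1+|z_0|)=1/2$. Thus
\[
 \omega_0:=\mathfrak m(I)\ge\frac{\theta_0}{2\pi}.
\]
Let $\omega$ be the Poisson integral of $\one_I$, so that
$\omega(z_0)=\omega_0$. Let $\widetilde\omega$ be its harmonic conjugate with
$\widetilde\omega(z_0)=0$. Put
\[
 G(z)=\exp\left\{\frac L8\bigl(\omega(z)+i\widetilde\omega(z)-\omega_0\bigr)\right\}.
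\]
This function is bounded and analytic on the open disc, and $G(z_0)=1$. Its
boundary values satisfy $|G|\le e^{L/8}$ almost everywhere on $I$, and
$|G|=e^{-L\omega_0/8}$ almost everywhere off $I$. The Poisson formula for
$w^\ell G$ gives
\begin{equation}
 \one\{\ell=0\}=\int_Iw^\ell G\dd\mathfrak m+\int_{I^c}w^\ell G\dd\mathfrak m.
 \label{eq:carleman}
\end{equation}
Since $|w|\le1$, the last integral has modulus at most $e^{-L\omega_0/8}$,
uniformly in $\ell$.

Now define
\[
 g(N)=\operatorname{Re}\int_I\frac{z^N}{B(z)}\,G(z)\dd\mathfrak m(z).
\]
By~\eqref{eq:pgf}, $\E g(N_j)$ is the real part of the first integral
in~\eqref{eq:carleman} with $\ell=\ell_j$. We may therefore take
$b=e^{-L\theta_0/(16\pi)}$. Also
$|g|\le e^{a\theta_0^2}e^{L/8}\le K^{1/4}$. Thus~\eqref{eq:bias-variance} is at
most $Kb+K^{3/4}$, and $K^{3/4}\le Kb$ because $\theta_0\le1$.
\end{proof}

\section{A finite-sample boundary converse}
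\label{sec:boundary}

The channel above has likelihood ratios of order $n/a$. A general
shuffle-private channel can have much larger ratios on rare messages. The next
theorem shows that, after mass $O(\delta)$ is removed, the second moment of the
ratio is nevertheless bounded. Its proof uses only one neighboring pair.

\subsection{The forced noise intensity}

\begin{theorem}[Boundary converse in $\chi^2$ form]
\label{thm:boundary}
Let $\eps>0$, $t=e^\eps-1$, and $0<\delta\le t/4$. Let $P,Q$ be two rows of a
channel that is $(\eps,\delta)$-shuffle private for $n$ users. There are a real
function $f$ and a signed measure $r$ such that
\[
 Q-P=fP+r,\qquad \E_Pf=0,\qquad\|r\|_1\le8\delta,
\]
and
\[
 \E_Pf^2\le C\left(1+t+\frac{nt^2}{\log(t/\delta)}\right).
\]
\end{theorem}
\begin{proof}
Consider the dataset in which every user has row $P$, and its neighbor in which
one user has row $Q$. The laws of the shuffled sequences are
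\[
 T_0=P^{\otimes n},\qquad
 T_1=\frac1n\sum_{i=1}^nP^{\otimes(i-1)}\otimes Q\otimes P^{\otimes(n-i)}.
\]
Privacy gives $T_1(E)-T_0(E)\le tT_0(E)+\delta$. By averaging, this also holds
for events that use independent additional randomness.

\paragraph{Large likelihood ratios have little mass.}
Let $H=\{y:Q(y)>(1+4nt)P(y)\}$. Mark each message in $H$ independently with
probability $\kappa=\min\{1,1/(2nP(H))\}$, where $\kappa=1$ if $P(H)=0$. Put
$p=\kappa P(H)$ and $q=\kappa Q(H)$. Then $np\le1/2$ and $q-p\ge4ntp$. For the
event $E$ that some message is marked,
\[
 T_0(E)\le np,\qquad
 T_1(E)-T_0(E)=(1-p)^{n-1}(q-p)\ge\frac{q-p}2.
\]
Hence $(q-p)/2\le tnp+\delta\le(q-p)/4+\delta$, so $q-p\le4\delta\le t$. If
$\kappa<1$, then $np=1/2$ and $q-p\ge2t$, which is impossible. Thus $\kappa=1$
and $Q(H)-P(H)\le4\delta$.

Let $Q'=\min\{Q,(1+4nt)P\}$ pointwise, and let $\beta=1-\sum_yQ'(y)$. We have
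$\beta\le Q(H)-P(H)\le4\delta\le t$. Define $f=Q'/P-(1-\beta)$ on the support of
$P$, and $f=0$ elsewhere. Set $r=Q-Q'-\beta P$. Then $Q-P=fP+r$, and
\[
 \E_Pf=0,\qquad -1\le f\le5nt,\qquad\|r\|_1\le2\beta\le8\delta.
\]

\paragraph{Privacy bounds the upper tail of the score.}
Put $S(y_1,\ldots,y_n)=n^{-1}\sum_if(y_i)$. Since $Q\ge Q'$, we have
$T_1\ge(1-\beta+S)T_0$ pointwise. Apply privacy to the event $\{S>2t\}$ and use
$\beta\le t$. This gives
\begin{equation}
 \E_{T_0}(S-2t)_+\le\delta.
 \label{eq:hockey}
\end{equation}

\paragraph{A linear tilt bounds the tail from below.}
Let $v=\E_Pf^2/n$. We may assume $v>0$. Set
\[
 u=\max\{t,\sqrt v\},\qquad d=100u,\qquad\tau=\frac d{nv}.
\]
If $\tau>1$, then either $nv<100t$ or $\sqrt v<100/n$. In both cases
$nv\le C(1+t)$, as required.

Suppose now that $\tau\le1$. Then $\widetilde P=(1+\tau f)P$ is a probability
distribution. Under $\widetilde P^{\otimes n}$, the mean of $S$ is $\tau nv=d$.
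Its variance is at most
\[
 \frac1n\E_P[f^2(1+\tau f)]\le v(1+5nt\tau)=v+5td\le501u^2.
\]
Chebyshev's inequality gives $\widetilde P^{\otimes n}(S\ge d/2)\ge3/4$. The
second moment under $T_0$ of the density of $\widetilde P^{\otimes n}$ is
$(1+\tau^2nv)^n\le e^{d^2/v}$. By Cauchy--Schwarz,
$T_0(S\ge d/2)\ge\frac9{16}e^{-d^2/v}$. Since $d/2-2t\ge48u$,
\eqref{eq:hockey} yields
\[
 \delta\ge u\exp(-10^4u^2/v).
\]
If $v\le t^2$, then $u=t$ and $v\le10^4t^2/\log(t/\delta)$. If $v>t^2$, then
$u=\sqrt v$ and $v\le C\delta^2\le Ct^2/\log(t/\delta)$. Multiplying by $n$
completes the proof.
\end{proof}

\begin{corollary}[A common constraint in both models]
\label{cor:constraint}
Let $W$ be private with the parameters of Theorem~\ref{thm:main} or
Theorem~\ref{thm:local}, and let $\lambda$ be as defined there. For every
$j\in\mathcal X$,
\begin{equation}
 W_j-W_0=f_jW_0+r_j,\quad\E_{W_0}f_j=0,\quad
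 \E_{W_0}f_j^2\le C\Bigl(1+\frac n\lambda\Bigr),\quad
 \|r_j\|_1\le\frac8{\sqrt\lambda}.
 \label{eq:constraint}
\end{equation}
For a fixed shuffle parameter $\eps>1$, the constant may depend on $\eps$.
\end{corollary}
\begin{proof}
In the shuffle model with $\eps\le1$ we have $\eps\le t\le2\eps$. The condition
$\delta\le\eps^2/4$ gives $\delta\le t/4$,
$\log(t/\delta)\ge\frac12\log(1/\delta)$, and
$\delta^2\lambda\le\delta/\eps^2\le1$. Now apply Theorem~\ref{thm:boundary}. For
fixed $\eps>1$ and $\delta\le1/4$, the same three inequalities hold and $t$ is a
constant.

In the local model, take $Q'=\min\{W_j,e^{\eps_0}W_0\}$. Its missing mass is
$\beta\le\delta_0$. Define $f_j$ and $r_j$ from $Q'$ as in the preceding proof.
Then $\|r_j\|_1\le2\delta_0$ and
$\E_{W_0}f_j^2\le\E_{W_0}(Q'/W_0)^2\le e^{\eps_0}=n/\lambda$.
\end{proof}

\subsection{Continuation in the intensity of one element}

From now on $n\ge2$, $m=\lfloor n/2\rfloor\ge n/3$, and
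$\lambda_*=\min(\lambda,n)$. Let $q$ be a distribution on $\mathcal X$ with
$q(0)\ge1/2$, and fix $j\ne0$. For $z\in\mathbb C$, define
\begin{equation}
 \mu_z=\sum_xq(x)W_x+\frac zm(W_j-W_0).
 \label{eq:mu}
\end{equation}
For real $z\in[0,m/2]$, this is the law of one message after input mass $z/m$
has been moved from $0$ to $j$.

\begin{lemma}[Gaussian growth]
\label{lem:growth}
Under~\eqref{eq:constraint}, there is a constant $A\ge1$ such that for all such
$q$ and $j$, and all $z\in\mathbb C$,
\[
 \|\mu_z^{\otimes m}\|_1\le\exp\{A(1+|z|^2/\lambda_*)\}.
\]
\end{lemma}
\begin{proof}
The probability measure $\mu_0$ satisfies $\mu_0\ge W_0/2$. By Cauchy--Schwarz
and $\E_{W_0}f_j=0$,
\[
 \Bigl\|\mu_0+\frac zmf_jW_0\Bigr\|_1^2
 \le\sum_{y:\mu_0(y)>0}\frac{|\mu_0(y)+(z/m)f_j(y)W_0(y)|^2}{\mu_0(y)}
 \le1+\frac{2|z|^2}{m^2}\E_{W_0}f_j^2.
\]
Thus $\|\mu_z\|_1\le1+|z|^2\E_{W_0}f_j^2/m^2+|z|\,\|r_j\|_1/m$. Taking the
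$m$th power gives
\[
 \log\|\mu_z^{\otimes m}\|_1
 \le\frac{C|z|^2}m\Bigl(1+\frac n\lambda\Bigr)+\frac{8|z|}{\sqrt\lambda}.
\]
The first term is $O(|z|^2/\lambda_*)$, and the second is at most
$4(1+|z|^2/\lambda)$.
\end{proof}

\section{Moment-matched Poisson intensities}
\label{sec:priors}

An element sampled with intensity $u$ is absent with probability about
$e^{-u}$. We construct a signed weight that is orthogonal to low-degree
polynomials but correlated with $e^{-u}$. Its mean intensity is bounded by a
constant, which avoids logarithmic losses in the final bound.

\begin{lemma}[A prior on squares]
\label{lem:prior}
For every integer $k\ge1$ and every $0<h\le1$, there are a finitely supported
probability measure $\nu$ on $[0,hk^2]$ and a function $\phi$ with values in
$\{-1,1\}$ such that
\[
 \int u\dd\nu\le3,\qquad
 \int u^i\phi\dd\nu=0\quad(0\le i\le k+1),\qquad
 \gamma:=\int e^{-u}\phi\dd\nu\ge e^{-C/h}.
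\]
\end{lemma}
\begin{proof}
Let $\mathcal N=\{h/4,h/2\}\cup\{hi^2:1\le i\le k\}$. For $u\in\mathcal N$, put
\[
 w_u=\prod_{u'\in\mathcal N\setminus\{u\}}\frac{u'}{u'-u}.
\]
Let $\sigma$ be the signed measure with mass $1$ at $0$ and mass $-w_u$ at each
$u\in\mathcal N$. The number $w_u$ is the value at $0$ of the Lagrange basis
polynomial of the node $u$. Since $|\mathcal N|=k+2$, the measure $\sigma$
annihilates all polynomials of degree at most $k+1$.

\paragraph{The weights decay.}
For $1\le i\le k$,
\[
 |w_{hi^2}|=\frac{2(k!)^2}{(k-i)!\,(k+i)!}\cdot
 \frac{1/8}{(i^2-1/4)(i^2-1/2)}\le\frac1{i^4}.
\]
Here the first factor is at most $2$, and the second is at most $1/(3i^4)$.
For $0\le y\le1/2$ we have $\prod_{i\le k}(1-y/i^2)\ge1-y\pi^2/6$. Therefore
\[
 |w_{h/4}|\le\frac2{1-\pi^2/24}\le4,\qquad
 |w_{h/2}|\le\frac1{1-\pi^2/12}\le6.
\]
It follows that $\|\sigma\|_1\le13$ and $\int u\dd|\sigma|\le6$. Also
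$\|\sigma\|_1\ge2$, since $\sigma$ has total mass zero and mass one at $0$. Take
$\nu=|\sigma|/\|\sigma\|_1$, and let $\phi$ be the sign of $\sigma$ on its
support. The first two assertions follow.

\paragraph{The correlation is a small-ball probability.}
Let $X_u$, $u\in\mathcal N$, be independent exponential variables of rate $u$.
The Laplace transform of their sum has the partial fraction expansion
\[
 \prod_{u\in\mathcal N}\frac u{u+y}=\sum_{u\in\mathcal N}w_u\frac u{u+y}.
\]
The sum therefore has density $\sum_uw_uue^{-ux}$ on $x>0$, and
\[
 \int e^{-u}\dd\sigma=1-\sum_{u\in\mathcal N}w_ue^{-u}
 =\Prob\Bigl(\sum_{u\in\mathcal N}X_u\le1\Bigr).
\]
Put $R=\lceil4/h\rceil$, so that $4\le R\le5/h$ and $h\ge4/R$. The variables
$X_{hi^2}$ with $i>R$ have total mean at most $1/(hR)\le1/4$. Their sum is thus
at most $1/2$ with probability at least $1/2$.

At most $R+2\le3R/2$ variables remain. Their sum is at most $1/2$ if each is at
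most $1/(3R)$. For $u=hi^2$ with $i\le R$, this has probability at least
$1-e^{-i^2/R^2}\ge i^2/(2R^2)$. For each of the two extra nodes, it has
probability at least $1/(6R^2)$. All these lower bounds are less than one, so
also when $k<R$,
\[
 \Prob\Bigl(\sum_uX_u\le1\Bigr)
 \ge\frac12\,(6R^2)^{-2}\,2^{-R}\left(\frac{R!}{R^R}\right)^2\ge e^{-CR}.
\]
Dividing by $\|\sigma\|_1\le13$ proves the bound on $\gamma$.
\end{proof}

Given $k$, we use this prior with
\begin{equation}
 h=\min\left\{1,\sqrt{\frac{\lambda_*}{Ae^4k^3}}\right\},\qquad M=hk^2,
 \label{eq:h}
\end{equation}
where $A$ is the constant of Lemma~\ref{lem:growth}.

\begin{lemma}[The sign of one intensity is hidden]
\label{lem:hidden}
Under~\eqref{eq:constraint} and~\eqref{eq:h}, every family~\eqref{eq:mu}
satisfies
\[
 \Bigl\|\int\phi(u)\,\mu_u^{\otimes m}\dd\nu(u)\Bigr\|_1\le e^{A-k}.
\]
\end{lemma}
\begin{proof}
Write $\mu_z^{\otimes m}=\sum_{i=0}^mz^i\xi_i$, with signed measures $\xi_i$.
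Put $\rho=e^2M$. By~\eqref{eq:h}, $A\rho^2/\lambda_*\le k$. Apply Cauchy's
formula on $|z|=\rho$ at each message sequence, take absolute values, and sum.
Lemma~\ref{lem:growth} gives $\|\xi_i\|_1\le\rho^{-i}e^{A+k}$. Integration
against $\phi\dd\nu$ removes all terms with $i\le k+1$. The remaining terms have
total norm at most
\[
 e^{A+k}\sum_{i\ge k+2}(M/\rho)^i\le e^{A+k}e^{-2k}.\qedhere
\]
\end{proof}

\section{Universal lower bounds}
\label{sec:lower}

Lemma~\ref{lem:hidden} concerns one element. We combine many elements by using
half of the users as a random mask. The information about different elements
then adds in relative entropy, which is needed to reach the scale $\sqrt K$.

\begin{proposition}[A lower bound for every matching degree]
\label{prop:master}
There are constants $c_1,C_1>0$ such that the following holds for all
sufficiently large $K$. Suppose that the channel satisfies~\eqref{eq:constraint}
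for every seed. Suppose also that an estimator based on the ordered messages
satisfies~\eqref{eq:accuracy}. Then, for every integer $1\le k\le2L$,
\begin{equation}
 \alpha\ge c_1\min\{K,\sqrt K\,e^{k/2}\}
 \exp\left(-\frac{C_1k^{3/2}}{\sqrt\lambda}\right)-2\sqrt K.
 \label{eq:master}
\end{equation}
\end{proposition}
\begin{proof}
Take $(\nu,\phi,\gamma)$ from Lemma~\ref{lem:prior}, with $h$ as
in~\eqref{eq:h}. Put $J=\lfloor K/72\rfloor$, so that $J\le m/24$. For large $K$
we have $J\ge1$, $M\le4L^2\le m/4$, and $J+1\le\min(D,n-m)$.

\paragraph{The random dataset.}
For $s\in[0,1]$, draw independent pairs $(U_j,b_j)$, $1\le j\le J$, with
\[
 U_j\sim\nu,\qquad\Prob(b_j=\pm1\mid U_j)=\frac{1\pm s\phi(U_j)}2.
\]
If $\sum_jU_j\le m/2$, the first $m$ users draw independent inputs that equal
$j$ with probability $U_j/m$ for $1\le j\le J$, and equal $0$ otherwise. If
$\sum_jU_j>m/2$, these users all hold $0$. User $m+j$ holds $j$ if $b_j=-1$, and
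holds $0$ if $b_j=1$. The remaining users, of whom there is at least one, hold
$0$. Write $\Prob_s$ and $\E_s$ for this experiment.

Let $\Omega=\{\sum_jU_j\le m/4\}$. The sum has mean at most $3J\le m/8$.
Hoeffding's inequality gives, for large $K$,
\begin{equation}
 \Prob(\Omega^c)\le\exp\left(-\frac{2(m/8)^2}{JM^2}\right)
 \le\exp\left(-\frac{3m}{4M^2}\right)\le K^{-3}.
 \label{eq:overflow}
\end{equation}

\paragraph{The distinct count moves with $s$.}
Let $Z$ count the indices $j$ such that $b_j=1$ and none of the first $m$ users
holds $j$. Then $F=J+1-Z$. Put $V=\sum_j\one\{b_j=1\}e^{-U_j}$. By construction,
\begin{equation}
 \E_sV-\E_0V=\frac{sJ\gamma}2.
 \label{eq:gap}
\end{equation}
Condition on $(U,b)$ within $\Omega$. By Lemma~\ref{lem:bins}, $Z$ has variance
at most $J/4$, and its mean is within $1$ of $V$. The variable $V$ is a sum of
$J$ independent $[0,1]$-valued variables, so its variance is also at most $J/4$.
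Two applications of Chebyshev's inequality with deviation $5\sqrt J$, together
with~\eqref{eq:overflow}, give
\begin{equation}
 \Prob_s\bigl(|Z-\E_sV|>11\sqrt J\bigr)\le\frac2{100}+K^{-3}\le\frac1{30}.
 \label{eq:concentration}
\end{equation}

\paragraph{Posterior means are small.}
Fix the seed. Let $Y$ be the ordered messages of the first $m$ users, and let
$U_{-j}=(U_i)_{i\ne j}$. The law of $(U,Y)$ does not depend on $s$. Define
$g_j=\E[\phi(U_j)\mid Y,U_{-j}]$. By Bayes' rule,
\[
 \E\bigl[|g_j|\bigm|U_{-j}\bigr]
 =\sum_y\Bigl|\int\phi(u)\,\Prob(Y=y\mid U_{-j},U_j=u)\dd\nu(u)\Bigr|.
\]
Suppose that $\sum_{i\ne j}U_i\le m/4$. Then the total intensity is at most
$m/2$ for every $u\in[0,M]$. The conditional law of $Y$ is therefore
$\mu_u^{\otimes m}$ for a family~\eqref{eq:mu} with $q(0)\ge3/4$. By
Lemma~\ref{lem:hidden}, the right side is at most $e^{A-k}$. The opposite case
lies in $\Omega^c$, and there we use the bound $1$. Since $|g_j|\le1$ and
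$K^{-3}\le e^{-k}$,
\begin{equation}
 \E g_j^2\le\E|g_j|\le\eta:=2e^{A-k}.
 \label{eq:posterior}
\end{equation}

\paragraph{The messages do not reveal $s$.}
Under $\Prob_0$, the signs $b$ are uniform and independent of $Y$. A sign of
mean $y$ has relative entropy at most $y^2$ with respect to a uniform sign,
because relative entropy is at most $\chi^2$-divergence. Given $U_{-j}$, the
earlier signs $b_{<j}$ are independent of $(U_j,Y)$. Hence
$\E_s[b_j\mid Y,U_{-j},b_{<j}]=sg_j$. The chain rule, Jensen's inequality,
and~\eqref{eq:posterior} give
\[
 \KL\bigl(\Prob_s^{(Y,b)}\,\|\,\Prob_0^{(Y,b)}\bigr)
 \le\sum_{j=1}^J\E_s\bigl(\E_s[b_j\mid Y,b_{<j}]\bigr)^2
 \le s^2\sum_{j=1}^J\E g_j^2\le s^2J\eta.
\]
The messages of the last $n-m$ users are generated from $b$ by a kernel that
does not depend on $s$. Choose
\[
 s=\min\{1,(50J\eta)^{-1/2}\}.
\]
By Pinsker's inequality, the laws of all $n$ messages under $\Prob_s$ and
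$\Prob_0$ are within total variation distance $1/10$. This holds for every seed,
so it holds jointly with the seed.

\paragraph{Accuracy would reveal $s$.}
Suppose that $\alpha+11\sqrt J<sJ\gamma/4$. Compare $\widehat F$ with the
midpoint of $J+1-\E_0V$ and $J+1-\E_sV$. By \eqref{eq:accuracy},
\eqref{eq:gap}, and \eqref{eq:concentration}, this test errs with probability at
most $1/3+1/30$ under each hypothesis. The total variation distance would then
be at least $4/15$, a contradiction. Therefore
\[
 \alpha\ge\frac{sJ\gamma}4-11\sqrt J\ge\frac{sJ\gamma}4-2\sqrt K.
\]
The choice of $s$ gives $sJ\ge c\min\{K,\sqrt K\,e^{k/2}\}$. Moreover,
$k^3/n\le8L^3/K$ is bounded, so~\eqref{eq:h} gives
$1/h\le C(1+k^{3/2}/\sqrt\lambda)$. Inserting $\gamma\ge e^{-C/h}$
proves~\eqref{eq:master}.
\end{proof}

\section{Calibration and the main theorems}
\label{sec:calibration}

\begin{proof}[Proof of \eqref{eq:main} in both models]
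We treat the two inequalities separately.

\paragraph{Upper bound.}
First let $D\le n$, and use the channel of Section~\ref{sec:upper}. In the local
model take $a=3\lambda$. By~\eqref{eq:ratio}, the channel is
$(\eps_0,0)$-private. In the shuffle model with $\eps\le1$, take
$a=1536\lambda$. Privacy follows from \eqref{eq:ratio}
and~\eqref{eq:amplification}. For fixed $\eps>1$, use the channel for $\eps=1$.
In every case $a=\Theta(\lambda)$, so $L\theta_0\ge c\min(L,\psi)$.

If $a\le n/4$, Theorem~\ref{thm:estimator} and Markov's inequality give the
upper bound in~\eqref{eq:main}. If $a>n/4$, then $\lambda\ge cK$ and $\psi$ is
bounded. The claimed bound is then at least $K$ for a suitable $C$, and a
protocol with constant messages and output $0$ attains it. For $D>n$, apply
Lemma~\ref{lem:hash}. Its additive term $2\sqrt K$ is absorbed because we may
take $c\le1/2$.

\paragraph{Lower bound.}
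By Corollary~\ref{cor:constraint}, Proposition~\ref{prop:master} applies to
every private protocol in either model. First choose
\[
 k=\lfloor c_2\min(\lambda,L)\rfloor,\qquad c_2=\min\{1,(4C_1)^{-2}\}.
\]
Then $\sqrt K\,e^{k/2}\le K$ and $C_1k^{3/2}/\sqrt\lambda\le k/4$. Take
$\lambda_0$ and $K_0$ large enough that $k\ge1$ and $c_1e^{k/4}\ge4$.
Now~\eqref{eq:master} gives
\[
 \alpha\ge\frac{c_1}2\sqrt K\,e^{k/4}\ge2\sqrt K.
\]
This is the first lower bound in~\eqref{eq:main}. Next choose
$k=\lceil L\rceil\le2L$. Using $\alpha\ge2\sqrt K$ in~\eqref{eq:master}, we
obtain
\[
 2\alpha\ge\alpha+2\sqrt K\ge c_1Ke^{-3C_1\psi},
\]
which is the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold} and of the local threshold]
Both minimax errors are nondecreasing in $\lambda$ when the other parameters are
fixed. For upper bounds we may therefore replace $\lambda$ by
$\max(\lambda,\lambda_0)$. In the local model we use the protocol with
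$\delta_0=0$. If $\lambda=o(L^3)$, then $\min(\psi,L)\to\infty$, and the error
is $o(K)$.

Otherwise $\lambda\ge c'L^3$ along a subsequence, for some $c'>0$. There $\psi$
is bounded, and~\eqref{eq:main} gives error $\Omega(K)$. In the local model we
first replace $\lambda$ by $\min(\lambda,L^3)$. This only weakens the privacy
requirement, and it ensures $\delta_0\le L^{-3/2}\le\lambda^{-1/2}$.

Finally, if $D=n$ and $\delta=n^{-\kappa}$, then $\lambda=\kappa L/\eps^2$ and
$\psi=\eps L/\sqrt\kappa$. Both polynomial bounds follow from~\eqref{eq:main}.
\end{proof}

\section{Discussion}

For a binary count, the Poisson noise forced by privacy enters the squared error
additively. For the distinct count it must be deconvolved, and the cost is
exponential in the intensity as long as $\lambda\le\log K$. Partial
deconvolution remains useful up to $\lambda\asymp\log^3K$. The threshold depends
on the privacy parameters only through $\lambda$. For instance, when $D=n$,
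$\delta=n^{-\kappa}$ with $\kappa$ fixed, and $2\sqrt\delta\le\eps\le1$,
sublinear error is possible exactly when $\eps\log n\to\infty$.

The constants in the exponents of~\eqref{eq:main} do not match, and we have not
tried to make them small. In particular, for inverse-polynomial $\delta$ and
constant $\eps$ we place the error exponent strictly between $1/2$ and $1$ but
do not compute it. The results of~\cite{Shv26} on rare marks suggest that its
exact value may depend on finer features of the channel than one intensity.

The protocol uses a public seed when $D>n$. We do not determine the
private-coin error for domains much larger than the population. The converse
relies on a common channel and on one message per user, and it makes no claim
about protocols with more messages.

\section*{Use of AI tools}
The results and the text were produced by an AI model (Claude). No step relies
on numerical computation. The proofs have not been independently refereed.

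\end{document}
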